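# Normalisation modulo type isomorphisms: optimal bounds and the predicativity barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** System I is a λ-calculus in which isomorphic types are equal. Díaz-Caro and Dowek proved that it is strongly normalising. We determine the length of its longest reductions: for terms of size $n$ and degree $d$, it is a tower of $d$ twos topped by $\Theta(n)$. The upper bound also holds with variables of arbitrary types and with a truth constant. We then prove strong normalisation for predicative polymorphism modulo isomorphisms. Predicativity cannot be dropped: contrary to a published theorem, Polymorphic System I has a closed typed term with no normal form.

## 1. Introduction

### Previous results

- Díaz-Caro and Dowek [1] proved strong normalisation of System I. It has the connectives $\Rightarrow$ and $\wedge$, and its variables must have prime types, that is, types not isomorphic to a conjunction. They asked how to add the constant $\top$.
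- In [2] they removed the restriction on variables in a different calculus, which has η-expansions and in which equation (4) below is a directed rule.
- Sottile, Díaz-Caro and Martínez López [3] defined the impredicative extension *Polymorphic System I* (PSI) and stated that it is strongly normalising. The preprint [4] makes the same claim for an earlier second-order calculus.
- Séttimo, Sottile and Manzino [5] proved strong normalisation of a variant with $\top$. In that variant, terms carry explicit witnesses of isomorphisms, and the term equivalence is replaced by directed rules.

To my knowledge, no bound on reduction lengths was known for these calculi. For the ordinary simply typed λ-calculus, Beckmann [6] obtained the exact growth rate $2_d(\Theta(n))$, where $2_0(n)=n$ and $2_{d+1}(n)=2^{2_d(n)}$. His result does not cover System I, where the term equivalence duplicates arguments and can pass an argument to any parameter of the right type.

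### New results

Let $\mathsf I^+$ be System I with variables of arbitrary types, any number of atoms, and the extra equation $\lambda x.\lambda y.r\rightleftarrows\lambda y.\lambda x.r$. A term has *degree at most $d$* if the argument of each of its applications has a type of order less than $d$. The *size* of a term is defined in Section 5. For a term of System I, it is at most the number of symbols.

**Theorem A (optimal bounds).** Let $d\ge1$.

1. In $\mathsf I^+$, every reduction from a term of degree at most $d$ and size at most $n$ has at most $2_d(2n+1)$ steps.
2. For $n\ge 8d$, some such term, already in System I, has a reduction of at least $2_d(\lfloor n/8\rfloor-d)$ steps.
3. Add $\top$ with its isomorphisms and term equations, without witnesses (Section 6). Then the bound in part 1 holds for the number of steps that change the equivalence class of the term.

So identifying isomorphic types changes the worst case of the simply typed λ-calculus by at most a constant factor at the top of the tower.

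Let $\mathsf I^\forall$ be the calculus with all the rules of PSI and three more equations, with quantifiers stratified into levels as in Leivant [7].

**Theorem B (predicative polymorphism).** $\mathsf I^\forall$ is strongly normalising.

**Theorem C (impredicative polymorphism).** PSI is not even weakly normalising: some closed typed term has no normal form.

Theorem C refutes the normalisation theorem of [3], and its proof also refutes that of [4]. Theorem B gives a valid replacement.

Theorems A and B come from one model built from monotone functionals, a method due to Gandy [8]. The new idea is to *add up* all components of a conjunction that reduction could confuse. Isomorphic types then have the same domain, and equivalent terms have the same value, so no analysis of equivalence classes of terms is needed. Theorem C adapts Girard's operator $J$, as studied by Harper and Mitchell [9].

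We do not treat η-expansion, $\top$ together with quantifiers, or the isomorphism $\forall X.\forall Y.A\equiv\forall Y.\forall X.A$, which PSI also omits.

## 2. The calculi

### Types

Types are given by
$$A::=\tau\mid X\mid A\Rightarrow A\mid A\wedge A\mid\forall X.A .$$
The *atoms* are $\tau$ and the type variables. Each variable has a level $\mathrm{lv}(X)\in\mathbb N$. There are infinitely many variables of each level, and renaming of bound variables preserves levels. Put
$$\mathrm{lv}(\tau)=0,\qquad \mathrm{lv}(A\Rightarrow B)=\mathrm{lv}(A\wedge B)=\max(\mathrm{lv}A,\mathrm{lv}B),\qquad \mathrm{lv}(\forall X.A)=\max(\mathrm{lv}X+1,\mathrm{lv}A).$$
A type $C$ is *admissible for $X$* if $\mathrm{lv}(C)\le\mathrm{lv}(X)$. Substitution is written $\{C/X\}$. An admissible substitution does not raise the level of a type.

The relation $\equiv$ is the congruence generated by
$$\begin{array}{ll}
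A\wedge B\equiv B\wedge A, & A\wedge(B\wedge C)\equiv(A\wedge B)\wedge C,\\
A\Rightarrow(B\wedge C)\equiv(A\Rightarrow B)\wedge(A\Rightarrow C), & (A\wedge B)\Rightarrow C\equiv A\Rightarrow B\Rightarrow C,\\
\forall X.(A\wedge B)\equiv(\forall X.A)\wedge(\forall X.B), & \forall X.(A\Rightarrow B)\equiv A\Rightarrow\forall X.B\quad(X\text{ not free in }A).
\end{array}$$

Consider an occurrence of an atom that lies in the left-hand side of exactly $e$ implications. Give it the ordinal weight $\omega\cdot(k+1)+e$ if it is a bound variable of level $k$, and the weight $e$ otherwise. The *order* $o(A)$ is the largest weight in $A$. On quantifier-free types this is the usual order. The relation $\equiv$ preserves free variables, level and order, by inspection of the six identities.

If $C$ is admissible for $X$, then
$$o(A\{C/X\})\le o(\forall X.A).\tag{$*$}$$
Indeed, let $k=\mathrm{lv}(X)$. The bound variables of $C$ have level below $k$. So occurrences of $X$, of weight at least $\omega\cdot(k+1)$, are replaced by occurrences of weight below $\omega\cdot(k+1)$. All other weights are unchanged. This inequality is the only place where predicativity is essential.

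We use the prime decomposition of [1, 3] in the following form. A *prime* is an expression $\forall X_1\dots\forall X_k.(M\Rightarrow Y)$, up to renaming, where $k\ge0$, $Y$ is an atom, and $M$ is a finite, possibly empty, multiset of primes. We read $\emptyset\Rightarrow Y$ as $Y$. Define the connectives on multisets of primes:

- $A\wedge B$ is the multiset sum $A+B$;
- $\forall X.A$ prefixes $\forall X$ to every prime of $A$;
- $A\Rightarrow B$ replaces $M$ by $A+M$ in every prime of $B$, avoiding capture.

These operations satisfy the six identities. Conversely, the identities transform each type into the conjunction of its primes. Hence types modulo $\equiv$ are exactly the nonempty finite multisets of primes.

From now on we identify equivalent types. The letters $M,N$ denote possibly empty multisets of primes, and $o(\emptyset)=-1$. The *width* $w(A)$ is the number of primes of $A$. The maps $M\mapsto A+M$, $B\mapsto(A\Rightarrow B)$ and $B\mapsto\forall X.B$ are injective.

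### Terms

Terms are typed in a context, which we leave implicit. A variable has the type given by the context. The other rules are:

- $\lambda x^A.r:A\Rightarrow B$ if $r:B$ under the additional hypothesis $x:A$;
- $rs:B$ if $r:A\Rightarrow B$ and $s:A$;
- $r\times s:A\wedge B$ if $r:A$ and $s:B$;
- $\pi_A(r):A$ if $r:A\wedge B$;
- $\Lambda X.r:\forall X.B$ if $r:B$ and $X$ is not free in the context;
- $r[C]:B\{C/X\}$ if $r:\forall X.B$ and $C$ is admissible for $X$.

By the injectivity just noted, a term has at most one type. The equations are:
$$\begin{array}{rll}
(1)& r\times s\rightleftarrows s\times r\\
(2)& (r\times s)\times t\rightleftarrows r\times(s\times t)\\
(3)& \lambda x^A.(r\times s)\rightleftarrows(\lambda x^A.r)\times(\lambda x^A.s)\\
(4)& (r\times s)t\rightleftarrows rt\times st\\
(5)& rst\rightleftarrows r(s\times t)\\
(6)& \Lambda X.\lambda x^A.r\rightleftarrows\lambda x^A.\Lambda X.r & X\text{ not free in }A\\
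(7)& (\lambda x^A.r)[C]\rightleftarrows\lambda x^A.(r[C])\\
(8)& \Lambda X.(r\times s)\rightleftarrows(\Lambda X.r)\times(\Lambda X.s)\\
(9)& (r\times s)[C]\rightleftarrows r[C]\times s[C]\\
(10)& \pi_{\forall X.A}(\Lambda X.r)\rightleftarrows\Lambda X.\pi_A(r)\\
(11)& (\pi_{\forall X.A}(r))[C]\rightleftarrows\pi_{A\{C/X\}}(r[C]) & r:\forall X.(A\wedge B)\\
(12)& \lambda x^A.\lambda y^{A'}.r\rightleftarrows\lambda y^{A'}.\lambda x^A.r\\
(13)& (rs)[C]\rightleftarrows r[C]\,s\\
(14)& \Lambda X.(rs)\rightleftarrows(\Lambda X.r)s & X\text{ not free in }s\text{ or its type.}
\end{array}$$
An equation applies when both sides are typed. By uniqueness of types, the two sides then have the same type. The reduction rules are
$$\begin{array}{rll}
(\beta)&(\lambda x^A.r)s\hookrightarrow r\{s/x\}&\text{if }s:A,\\
(\pi)&\pi_A(r\times s)\hookrightarrow r&\text{if }r:A,\\
(\beta_\Lambda)&(\Lambda X.r)[C]\hookrightarrow r\{C/X\}.
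\end{array}$$
Both relations are closed under all term constructors. A *reduction step* is $\rightleftarrows^*\circ\hookrightarrow\circ\rightleftarrows^*$.

By induction on derivations, typing is stable under well-typed term substitutions and admissible type substitutions. Hence reduction preserves types. Also, an admissible type substitution turns an instance of a rule into an instance of the same rule, at the same position.

This defines $\mathsf I^\forall$. The other calculi are obtained as follows.

- $\mathsf I^+$ is the fragment without $\forall$, $\Lambda$ and type application.
- System I is the part of $\mathsf I^+$ with the single atom $\tau$, variables of prime type, and equations (1)–(5).
- PSI has equations (1)–(11) and no levels, so every instantiation is allowed.

## 3. The model

### Slots

A *stream* is an infinite sequence of types, all but finitely many equal to $\tau$. Write $C\sigma$ for the stream with head $C$ and tail $\sigma$, and put $\sigma_0=(\tau,\tau,\dots)$. Let $C^X$ be $C$ if $C$ is admissible for $X$, and $\tau$ otherwise.

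We define a multiset $S(A,\sigma)$. It lists the arguments that the components of $A$ expect when their leading quantifiers are instantiated from $\sigma$. It is additive in $A$, with $S(\emptyset,\sigma)$ empty, and on primes it is given by
$$S(M\Rightarrow Y,\sigma)=[M],\qquad S(\forall X.P,\,C\sigma)=S(P\{C^X/X\},\sigma).$$

**Lemma 1.** For every type $A$, the multiset $S(A,\sigma)$ is well defined, finite and nonempty, and each of its elements $M$ satisfies $o(M)<o(A)$. Moreover,
$$S(\forall X.B,C\sigma)=S(B\{C^X/X\},\sigma),\qquad S(A\Rightarrow B,\sigma)=[\,A+M: M\in S(B,\sigma)\,].$$

*Proof.* By additivity it suffices to consider primes. We use lexicographic induction on the position of the last entry of the stream different from $\tau$ (zero for $\sigma_0$), and then on the length of the quantifier prefix. In the second defining clause, the first quantity decreases unless the stream is $\sigma_0$. In that case $P\{\tau/X\}$ is a prime with a shorter prefix than $\forall X.P$.

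This gives well-definedness, finiteness and nonemptiness. The order inequality is clear in the first clause, and follows from $(*)$ in the second.

The first identity holds by definition. The second is clear for $B=(M\Rightarrow Y)$. For $B=\forall X.P$, with $X$ not free in $A$, we have
$$S(A\Rightarrow B,C\sigma)=S(A\Rightarrow P\{C^X/X\},\sigma),$$
and the induction hypothesis applies. ∎

Let $\mu_A(\sigma,M)$ be the multiplicity of $M$ in $S(A,\sigma)$. Call $(\sigma,M)$ a *slot of $A$* if $\mu_A(\sigma,M)>0$. Every slot of $A\Rightarrow B$ has the form $(\sigma,A+M)$ for a unique $M$, and
$$\mu_{A\wedge B}=\mu_A+\mu_B,\qquad \mu_{A\Rightarrow B}(\sigma,A+M)=\mu_B(\sigma,M),\qquad \mu_{\forall X.B}(C\sigma,M)=\mu_{B\{C^X/X\}}(\sigma,M).\tag{$**$}$$

### Values

Define ordered sets $V(M)$ by recursion on $o(M)$. An element $v\in V(M)$ assigns to each slot $(\sigma,N)$ of $M$ a weakly monotone function
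$$v(\sigma,N;-):V(N)\to\mathbb N .$$
The order is pointwise. The recursion is well founded by Lemma 1. The set $V(\emptyset)$ has one element. Each $V(M)$ contains a least element $0$ and is closed under pointwise addition.

We extend values by zero outside their slots, so that $V(M)\subseteq V(M+N)$. The *restriction* $v|_M\in V(M)$ keeps the entries of $v$ at the slots of $M$ and sets the others to zero. Restriction is monotone, and $(v|_{M+N})|_M=v|_M$. For $a\in V(A)$ and $b\in V(M)$ we have $a+b\in V(A+M)$ and
$$(a+b)|_A\ge a,\qquad(a+b)|_M\ge b.\tag{$\dagger$}$$

Finally, put
$$|v|_\sigma=\sum_N v(\sigma,N;0),\qquad |v|=|v|_{\sigma_0}.$$
Each $N$ is counted once, and the sum is finite by Lemma 1. These maps are monotone and additive.

### Interpretation of terms

An *environment* $\eta$ assigns a value in $V(A)$ to each variable $x:A$ of the context. For $t:D$ we define $[\![t]\!]_\eta\in V(D)$ by recursion on the number of term constructors in $t$, not counting types. At the slots of $D$:
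$$\begin{aligned}
[\![x]\!]_\eta&=\eta(x),\\
[\![r\times s]\!]_\eta&=[\![r]\!]_\eta+[\![s]\!]_\eta,\\
[\![\lambda x^A.r]\!]_\eta(\sigma,A+M;c)&=[\![r]\!]_{\eta[x:=c|_A]}(\sigma,M;c|_M)+\mu_B(\sigma,M) &&(r:B),\\
[\![rs]\!]_\eta(\sigma,M;b)&=[\![r]\!]_\eta(\sigma,A+M;[\![s]\!]_\eta+b)+\mu_B(\sigma,M)\,\big|[\![s]\!]_\eta\big| &&(s:A,\ rs:B),\\
[\![\pi_A(r)]\!]_\eta(\sigma,M;b)&=[\![r]\!]_\eta(\sigma,M;b)+\big|[\![r]\!]_\eta\big|_\sigma+1,\\
[\![\Lambda X.r]\!]_\eta(C\sigma,M;b)&=[\![r\{C^X/X\}]\!]_\eta(\sigma,M;b),\\
[\![r[C]]\!]_\eta(\sigma,M;b)&=[\![r]\!]_\eta(C\sigma,M;b).
\end{aligned}$$
In the clause for $\Lambda$, the same $\eta$ can be used because $X$ is not free in the context. By $(**)$, every clause except the one for $\pi$ also holds outside the slots of $D$, where both sides vanish.

**Lemma 2.** The value $[\![t]\!]_\eta$ belongs to $V(D)$, is monotone in $\eta$, and depends only on the values of $\eta$ at the free variables of $t$. If $s$ has the type of $x$, then
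$$[\![t\{s/x\}]\!]_\eta=[\![t]\!]_{\eta[x:=[\![s]\!]_\eta]}.$$

*Proof.* Use induction on the number of term constructors in $t$. The clauses use only sums, constant multiples, restrictions, the maps $|\cdot|_\sigma$, and evaluation of monotone functions. So each right-hand side is jointly monotone in $\eta$ and in the argument $b$ or $c$. The claim about free variables follows directly from the clauses.

For substitution, rename bound variables away from $s$, $x$ and their type. Substitution preserves the types of subterms, so each case follows by applying the induction hypothesis inside the corresponding clause. For $t=\Lambda X.r$, use $r\{s/x\}\{C^X/X\}=r\{C^X/X\}\{s/x\}$. ∎

**Lemma 3 (invariance).** If $t\rightleftarrows t'$, or $t\hookrightarrow t'$ by $(\beta_\Lambda)$, then $[\![t]\!]_\eta=[\![t']\!]_\eta$ for all $\eta$.

*Proof.* First suppose that the rule is applied at the root. We omit $\eta$, use $(**)$ throughout, and write $r'=r\{C^X/X\}$ and $B'=B\{C^X/X\}$.

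Equations (1) and (2) are commutativity and associativity of addition.

For (3), (4), (8) and (9), note that the clauses for $\lambda x.r$, $rt$, $\Lambda X.r$ and $r[C]$ hold both at and outside slots. Each is additive in the values of $r$ and the multiplicities of its type taken together. A product adds both the values and the multiplicities, so the four equations hold.

(5) Let $s:A$, $t:A'$ and $rst:B$. As $|\cdot|$ is additive, both sides at $(\sigma,M;b)$ equal
$$[\![r]\!](\sigma,A+A'+M;[\![s]\!]+[\![t]\!]+b)+\mu_B(\sigma,M)\big(|[\![s]\!]|+|[\![t]\!]|\big).$$

(6) Let $r:B$. Both sides at $(C\sigma,A+M;c)$ equal
$$[\![r']\!]_{x:=c|_A}(\sigma,M;c|_M)+\mu_{B'}(\sigma,M).$$

(7) Let $r:\forall X.B$. Both sides at $(\sigma,A+M;c)$ equal
$$[\![r]\!]_{x:=c|_A}(C\sigma,M;c|_M)+\mu_{B'}(\sigma,M).$$

(10) At a slot $(C\sigma,M)$ of $\forall X.A$, both sides equal
$$[\![r']\!](\sigma,M;b)+|[\![r']\!]|_\sigma+1.$$

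(11) At a slot $(\sigma,M)$ of $A\{C/X\}$, both sides equal
$$[\![r]\!](C\sigma,M;b)+|[\![r]\!]|_{C\sigma}+1.$$

(12) Let $r:B$. Both sides at $(\sigma,A+A'+M;c)$ equal
$$[\![r]\!]_{x:=c|_A,\ y:=c|_{A'}}(\sigma,M;c|_M)+2\mu_B(\sigma,M).$$

(13) Let $r:A\Rightarrow\forall X.B$ and $s:A$. Both sides at $(\sigma,M;b)$ equal
$$[\![r]\!](C\sigma,A+M;[\![s]\!]+b)+\mu_{B'}(\sigma,M)\,|[\![s]\!]|.$$

(14) Let $r:A\Rightarrow B$ and $s:A$. Both sides at $(C\sigma,M;b)$ equal
$$[\![r']\!](\sigma,A+M;[\![s]\!]+b)+\mu_{B'}(\sigma,M)\,|[\![s]\!]|.$$

The case $(\beta_\Lambda)$ follows from the last two clauses, since $C^X=C$.

For a rule applied below the root, use induction on the depth of its position. Under $\Lambda X$, apply the induction hypothesis to the step instantiated by $\{C^X/X\}$. For every other constructor, the value depends only on the values and types of the immediate subterms. ∎

## 4. Strong normalisation

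For terms of the same type in the same context, write $t\succ t'$ if:

- (i) $[\![t]\!]_\eta\ge[\![t']\!]_\eta$ for all $\eta$; and
- (ii) for every $\sigma$ there is a slot $(\sigma,M)$ such that $[\![t]\!]_\eta(\sigma,M;b)>[\![t']\!]_\eta(\sigma,M;b)$ for all $\eta$ and $b$.

We call such a slot *strict*. Note that $t\succ t'$ implies $|[\![t]\!]_\eta|_\sigma>|[\![t']\!]_\eta|_\sigma$ for all $\eta$ and $\sigma$.

**Lemma 4 (decrease).** If $t\hookrightarrow t'$ by $(\beta)$ or $(\pi)$, then $t\succ t'$.

*Proof.* Use induction on the depth of the redex. By Lemma 1, each type has a slot over each stream, so (ii) holds whenever all slots are strict.

For $(\beta)$ at the root, put $a=[\![s]\!]_\eta$. At every slot, $(\dagger)$ and Lemma 2 give
$$\begin{aligned}
[\![(\lambda x^A.r)s]\!]_\eta(\sigma,M;b)&\ge[\![r]\!]_{\eta[x:=(a+b)|_A]}(\sigma,M;(a+b)|_M)+1\\
&\ge[\![r]\!]_{\eta[x:=a]}(\sigma,M;b)+1\\
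&=[\![r\{s/x\}]\!]_\eta(\sigma,M;b)+1 .
\end{aligned}$$
For $(\pi)$ at the root, $[\![\pi_A(r\times s)]\!]_\eta$ exceeds $[\![r]\!]_\eta$ by at least $1$ at every slot of $A$.

Now suppose that the step is $r\hookrightarrow r'$ in an immediate subterm, so that $r\succ r'$ by induction. In the first six cases below, (i) follows from monotonicity of the clauses, and we check (ii).

- *$r\times s$ or $s\times r$.* Strict slots of $r$ remain strict.
- *$\lambda x^A.r$.* If $(\sigma,M)$ is strict for $r$, then $(\sigma,A+M)$ is strict. This uses that (ii) is uniform in $\eta$.
- *$rs$, with $s:A$.* A strict slot of $r$ has the form $(\sigma,A+M)$, and then $(\sigma,M)$ is strict.
- *$sr$.* The first summand does not increase, and $|[\![r]\!]_\eta|$ decreases. So all slots are strict.
- *$\pi_A(r)$.* The summand $|[\![r]\!]_\eta|_\sigma$ decreases. So all slots are strict.
- *$r[C]$.* A strict slot $(C\sigma,M)$ of $r$ gives the strict slot $(\sigma,M)$.
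- *$\Lambda X.r$.* The induction hypothesis gives $r\{C^X/X\}\succ r'\{C^X/X\}$ for every $C$. This yields (i), and a strict slot over every stream $C\sigma$. ∎

**Proof of Theorem B.** It remains to control $(\beta_\Lambda)$. We use a variant of the term measure of [1].

Put $p(x)=1$ and $p(r\times s)=p(r)+p(s)$. Let $p$ take the value $p(r)$ on each of $\lambda x.r$, $rs$, $\pi_A(r)$, $\Lambda X.r$ and $r[C]$. Put
$$q(x)=0,\quad q(r\times s)=q(r)+q(s),\quad q(rs)=q(r)+p(r)q(s),\quad q(\Lambda X.r)=q(r)+p(r).$$
Let $q$ take the value $q(r)$ on $\lambda x.r$, $\pi_A(r)$ and $r[C]$.

Every equation preserves $p$ and $q$. The only cases needing a calculation are the following, where we give the common value of $q$ on the two sides:
$$\begin{array}{rl}
(4):& q(r)+q(s)+(p(r)+p(s))q(t),\\
(5):& q(r)+p(r)(q(s)+q(t)),\\
(8):& q(r)+q(s)+p(r)+p(s),\\
(14):& q(r)+p(r)+p(r)q(s).
\end{array}$$
Neither $p$ nor $q$ depends on types, and $p\ge1$. So $(\beta_\Lambda)$, at any position, preserves $p$ and strictly decreases $q$.

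Let $[\![t]\!]_0$ be the value of $t$ in the zero environment. By Lemmas 3 and 4, the pair
$$\big(\,|[\![t]\!]_0|,\ q(t)\,\big)\in\mathbb N^2$$
is invariant under $\rightleftarrows$ and decreases lexicographically under $\hookrightarrow$. ∎

## 5. Optimal bounds

In this section all types and terms belong to $\mathsf I^+$. By Lemmas 3 and 4, every reduction from $t$ has at most $|[\![t]\!]_0|$ steps. We estimate this number by a hereditary majorisation argument, in the tradition of Howard [10].

The *size* of a term is defined by
$$\|x\|=w(A)\ \ (x:A),\qquad\|\pi_A(r)\|=w(A)+\|r\|,$$
$$\|\lambda x.r\|=1+\|r\|,\qquad\|rs\|=\|r\times s\|=1+\|r\|+\|s\| .$$
In System I, every variable has size $1$. By induction, $r:B$ implies $w(B)\le\|r\|$.

For quantifier-free $A$, the multiset $S(A,\sigma)$ does not depend on $\sigma$ and has $w(A)$ elements. The *rank* of a slot $(\sigma,M)$ is $o(M)+1$. The slots of $A$ have rank at most $o(A)$. In particular, if $(\sigma,M)$ has rank $j$, then all slots of $M$ have rank below $j$.

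### Bounded values

Vectors $m=(m_0,\dots,m_{k-1})$ have integer entries at least $2$ and are compared coordinatewise. Write $m_{<j}=(m_0,\dots,m_{j-1})$. For an integer $a\ge1$, define $T(m,a)$ by
$$T(a)=a,\qquad T(m_0,a)=m_0\,a,\qquad T(m_0,m_1,a)=m_0\,m_1^{a},\qquad T(m_0,m_1,m_2,a)=m_0\,m_1^{m_2^{a}},$$
and in general $T(m_0,\dots,m_j,a)=T(m_0,\dots,m_{j-1},m_j^{\,a})$ for $j\ge1$.

The function $T$ is monotone, satisfies $T(m,a)\ge a$, and does not decrease when further arguments are appended. Since $x^a+x^{a'}\le x^{a+a'}$ for $x\ge2$ and $a,a'\ge1$, induction on the length of $m$ gives
$$T(m,a)+T(m,a')\le T(m,a+a'),\qquad\text{hence}\qquad \ell\,T(m,a)\le T(m,\ell a)\quad(\ell\ge1).\tag{$\ddagger$}$$

By recursion on the length $k$ of $m$, call a value $v$ *$m$-bounded* if it vanishes at all slots of rank at least $k$, and if, at each slot $(\sigma,M)$ of rank $j<k$,
$$v(\sigma,M;b)\le T(m',m_j)\quad\text{for all }m'\ge m_{<j}\text{ of length }j\text{ and all }m'\text{-bounded }b\in V(M).$$
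For $j=0$ this says $v(\sigma,\emptyset;0)\le m_0$. An environment is $m$-bounded if all its values are.

The following facts follow from the definition, using $(\ddagger)$ for the last one.

- (B1) The value $0$ is $m$-bounded. Restrictions of $m$-bounded values are $m$-bounded.
- (B2) An $m$-bounded value is $\tilde m$-bounded whenever $\tilde m$ has length at least $k$ and $\tilde m_{<k}\ge m$.
- (B3) An $m$-bounded value whose slots all have rank below $j\le k$ is $m_{<j}$-bounded.
- (B4) The sum of two $m$-bounded values is $2m$-bounded.

Put $\nu_t=4^{\|t\|}$ and
$$H_t(m)=\sum_M\ \sup\ [\![t]\!]_\eta(\sigma,M;b).$$
For each $M$, the supremum is over all streams $\sigma$, all $m$-bounded $\eta$, and all $m$-bounded $b\in V(M)$. Note that $|[\![t]\!]_\eta|_\sigma\le H_t(m)$ when $\eta$ is $m$-bounded.

**Lemma 5.** If $t$ has degree at most $d$, then $H_t(m)\le T(m,\nu_t)$ for all $m$ of length $d$.

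*Proof.* Use induction on $t$, for all $m$ at once. We use $(\ddagger)$ freely.

*Variable $x:A$.* At a slot of rank $j<d$, the argument $b$ is $m_{<j}$-bounded by (B3). So the value is at most $T(m_{<j},m_j)\le T(m,1)$. At other slots it is $0$. Hence $H_x(m)\le w(A)\,T(m,1)\le T(m,\nu_x)$.

*Product.* We have $H_{r\times s}(m)\le H_r(m)+H_s(m)\le T(m,\nu_r+\nu_s)$, and $\nu_r+\nu_s\le\nu_{r\times s}$.

*Abstraction, with body $r:B$.* By (B1) and $w(B)\le\nu_r$,
$$H_{\lambda x.r}(m)\le H_r(m)+w(B)\le T(m,2\nu_r)\le T(m,\nu_{\lambda x.r}).$$

*Projection.* With $w=w(A)$,
$$H_{\pi_A(r)}(m)\le H_r(m)+w\,(H_r(m)+1)\le T(m,(2w+1)\nu_r)\le T(m,4^w\nu_r).$$

*Application $rs:B$.* Define
$$E_d=\nu_s,\qquad F_d=\nu_r,\qquad G_d=4\nu_r\nu_s=\nu_{rs},$$
and, for $j=d-1,\dots,1$,
$$E_j=m_j^{E_{j+1}},\qquad F_j=(2E_j)^{F_{j+1}},\qquad G_j=m_j^{G_{j+1}}.$$
Put $E_0=m_0E_1$ and $E=(E_0,\dots,E_{d-1})$. Then $E\ge m$, and
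$$T(m,\nu_s)=E_0,\qquad T(2E,\nu_r)=2E_0F_1,\qquad T(m,\nu_{rs})=m_0G_1 .$$

We claim that $[\![s]\!]_\eta$ is $E$-bounded whenever $\eta$ is $m$-bounded. By the degree assumption, all its slots have rank below $d$. At rank $0$, its value is at most $H_s(m)\le E_0$.

At a slot of rank $j\ge1$, let $m'\ge E_{<j}$ and let $b'$ be $m'$-bounded. By (B2), both $\eta$ and $b'$ are bounded by $\tilde m=(m',m_j,\dots,m_{d-1})$. The induction hypothesis for $s$ at $\tilde m$ gives
$$[\![s]\!]_\eta(\sigma,M;b')\le T(\tilde m,\nu_s)=T(m',E_j).$$
This proves the claim.

Hence, for $m$-bounded $\eta$ and $b$, both $\eta$ and $[\![s]\!]_\eta+b$ are $2E$-bounded, by (B2) and (B4). Since $w(B)\le\nu_r\le F_1$, the induction hypothesis for $r$ at $2E$ gives
$$H_{rs}(m)\le H_r(2E)+w(B)H_s(m)\le 3E_0F_1=3m_0E_1F_1 .$$

It therefore suffices to show $G_j\ge4E_jF_j$ for $1\le j\le d$. This is an equality for $j=d$. If it holds for $j+1$, then, as $E_j\ge2$ and $F_{j+1}\ge2$,
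$$G_j\ge E_j^{4F_{j+1}}=(E_j^2)^{F_{j+1}}\,E_j^{2F_{j+1}}\ge F_j\,E_j^4\ge4E_jF_j .\qquad∎$$

**Proof of Theorem A(1).** Take $m=(2,\dots,2)$, of length $d$. The length of any reduction from $t$ is at most
$$|[\![t]\!]_0|\le H_t(m)\le T(m,4^n)=2\cdot2_{d-1}(4^n)\le2_{d-1}(2\cdot4^n)=2_d(2n+1).\qquad∎$$

**Proof of Theorem A(2).** This is the standard construction with Church numerals (compare [6]). Let $A_0=\tau$ and $A_{j+1}=A_j\Rightarrow A_j$. The type $A_j$ is prime and has order $j$. With variables $y:\tau$ and $g:\tau\Rightarrow\tau\Rightarrow\tau$, define $u_j:A_j$ by
$$u_0=(\lambda z^\tau.z)y,\qquad u_1=\lambda x^\tau.gxx,\qquad u_j=\lambda f^{A_{j-1}}.\lambda x^{A_{j-2}}.f(fx)\quad(j\ge2).$$
Write $u^k(v)$ for $u(u(\cdots(uv)))$ with $k$ copies of $u$. Let $k=\lfloor n/8\rfloor-d$ and
$$R=u_d^{\,k}(u_{d-1})\,u_{d-2}\cdots u_0 .$$
The term $R$ has degree at most $d$. It consists of $k+d$ terms of size at most $7$, joined by applications, so $\|R\|\le8(k+d)\le n$.

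For $j\ge2$, induction on $i$ shows that $u_j^{\,i}(f)\,v$ β-reduces to $f^{2^i}(v)$. Using this $d-1$ times, $R$ reduces to $u_1^{\,h}(u_0)$ with $h=2_{d-1}(k)$. That term reduces to one containing $2^h=2_d(k)$ disjoint copies of the redex $u_0$, which we contract one at a time. ∎

## 6. The truth constant

Extend $\mathsf I^+$ with a type $\top$, a term $\star:\top$, the isomorphisms
$$A\wedge\top\equiv A,\qquad\top\Rightarrow A\equiv A,\qquad A\Rightarrow\top\equiv\top,$$
and the equations
$$r\rightleftarrows\star\ \ (r:\top),\qquad r\times\star\rightleftarrows r,\qquad r\star\rightleftarrows r,\qquad\lambda x^\top.r\rightleftarrows r\ \ (x\text{ not free in }r).$$
Types are now all finite multisets of quantifier-free primes, with $\top=\emptyset$. Orders are computed on these multisets. Types of terms are still unique. In the definition of size, put $\|\star\|=1$ and replace $w$ by $\max(1,w)$.

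As observed in [1], the term $(\lambda x^\top.xx)(\lambda x^\top.xx)$ is now typable. Here it is equivalent to $\star$, and its reduction to itself does not change its equivalence class.

**Proof of Theorem A(3).** Call a contraction *trivial* in either of two cases: its redex is contained in, or equal to, a subterm of type $\top$; or its redex is $(\lambda x^\top.r)s$.

A trivial contraction relates equivalent terms. In the first case, replace that subterm by $\star$ on both sides. In the second case,
$$(\lambda x^\top.r)s\ \rightleftarrows^*\ (\lambda x^\top.r\{\star/x\})\star\ \rightleftarrows^*\ r\{\star/x\}\ \rightleftarrows^*\ r\{s/x\}.$$
So it suffices to bound the number of nontrivial contractions.

Use the same model, with $[\![\star]\!]=0$, but omit the summand $\mu_B(\sigma,M)$ in the clause for $\lambda x^A$ when $A=\top$. Lemma 2 is unaffected. In Lemma 3, the omission affects both sides of (3) and of (12) equally.

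The four new equations also preserve values. The first does because $V(\top)=\{0\}$. The next two do because $v+0=v$ and $|0|=0$. The last does by the modified clause.

The proof of Lemma 4 applies to every nontrivial contraction. Indeed, the redex and all subterms containing it have types different from $\top$, so they have a slot over each stream. The summand $\mu_B$ is also present in the contracted β-redex.

Finally, the estimates of Lemma 5 remain valid, with $H_\star=0$. So the number of nontrivial contractions is at most $|[\![t]\!]_0|\le2_d(2n+1)$. ∎

## 7. The impredicative calculus does not normalise

Instantiating a type variable can create a $(\pi)$-redex, as already noted in [4]. A projection can therefore test two types for equality. This is the behaviour of Girard's operator $J$, which destroys normalisation in System F [9].

**Proof of Theorem C.** We work in PSI, where $\tau$ is any fixed type variable. Let
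$$U=\forall X.(X\Rightarrow\tau),\qquad Z=\forall X.((X\Rightarrow\tau)\wedge\tau).$$
In the context $z:Z$, define
$$\begin{aligned}
\delta&=\lambda y^U.\,y[U]\,y&&:U\Rightarrow\tau,\\
J_A&=\pi_{A\Rightarrow\tau}(\delta\times z[A])&&:A\Rightarrow\tau,\\
K&=\Lambda X.\lambda x^X.\,J_X\,x&&:U.
\end{aligned}$$
The term $J_A$ is typed because $A\Rightarrow\tau$ is a conjunct of the type of $z[A]$.

The projection in $J_A$ cannot select $z[A]$, whose type has width $2$, since $A\Rightarrow\tau$ has width $1$. It can select $\delta$ when $A=U$. It cannot select $\delta$ when $A=X$, since $X\Rightarrow\tau$ and $U\Rightarrow\tau$ have different free variables.

Consider the following five terms of type $\tau$:
$$t_1=K[U]\,K,\quad t_2=(\lambda x^U.J_U\,x)K,\quad t_3=J_U\,K,\quad t_4=(\lambda x^U.\delta\,x)K,\quad t_5=\delta\,K .$$
Let $\mathcal C$ be the set of closed terms $\lambda z^Z.t_i$, together with all their variants under commutativity (1). Every term of $\mathcal C$ has these properties:

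- Every product lies directly under a projection, and its two factors are a λ-abstraction and a type application.
- The body of every projection is a product.
- The body of every λ-abstraction is a term application.
- No term application has a term application as its function part.
- The head of every type application is a variable or a variant of $K$.
- Every $\Lambda X$ is directly followed by $\lambda x^X$.

Consequently, no subterm matches either side of any of the equations (2)–(11), except that $K$ has the shape of the left side of (6). There the side condition fails. So $\mathcal C$ is closed under $\rightleftarrows$.

Neither $K$ nor $\delta$ contains a redex. Up to commutativity, the complete list of contractions is therefore
$$t_1\hookrightarrow t_2,\qquad t_2\hookrightarrow t_3,\qquad t_2\hookrightarrow t_4,\qquad t_3\hookrightarrow t_5,\qquad t_4\hookrightarrow t_5,\qquad t_5\hookrightarrow t_1 .$$
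Both redexes of $t_4$ give $t_5$. Thus $\mathcal C$ is closed under reduction, and each of its members has a redex. The closed term $\lambda z^Z.K[U]\,K$ has no normal form. ∎

The cycle $t_1\hookrightarrow t_2\hookrightarrow t_3\hookrightarrow t_5\hookrightarrow t_1$ uses no term equation. It therefore exists in every impredicative calculus with a commutative conjunction and the rules $(\beta)$, $(\beta_\Lambda)$ and $(\pi)$, including the calculus of [4].

The cycle also remains if $z$ is given the prime type $U$. So neither deleting term equations nor restricting variables to prime types restores strong normalisation. Stratification rejects the instantiation $y[U]$, and by Theorem B it does restore it.
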